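\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{thmx}{Theorem}

\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\ia}}
\newcommand{\LL}{\mathrm{L}\Lambda_{\ia}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}_A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathrm{R}\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
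\newcommand{\flatdim}{\operatorname{fl\,dim}}

\thanks{{\em Mathematics Subject Classification} 2020:
13D05, 13D45, 13B35, 13C11, 16E45\\
Keywords: Local cohomology, Derived completion, Homological dimension,
Non-noetherian DG-rings, Unbounded complexes}

\begin{document}

\title[When local (co)homology does not increase dimensions]{When local
(co)homology does not increase homological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative non-positive DG-ring, and let
$\ia\subseteq \HH^0(A)$ be a finitely generated ideal. Shaul proved that if
$A$ is noetherian and $M$ is bounded, then the injective dimension of
$\RG(M)$ and the flat dimension of $\LL(M)$ are at most those of $M$.
In this paper we drop both hypotheses and give necessary and sufficient
conditions for each inequality. After localizing at $1+\ia$, the first one
holds for all bounded below $M$ if and only if every submodule of every
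$\HH^i(A)$ is finitely generated up to a power of $\ia$. In particular, we
determine all rings over which the $\ia$-torsion of an injective module is
always injective. The second one is governed by an adic form of Chase's
coherence condition. We also decide when the inequalities hold on the whole
unbounded derived category. For a noetherian DG-ring with bounded cohomology,
this happens precisely when its localization at $1+\ia$ is regular away
from $\ia$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Torsion of injective modules}

Over a commutative noetherian ring, the $\ia$-torsion submodule of an
injective module is injective, by Matlis theory. The $\ia$-adic completion of
a flat module is flat, by a theorem of de Jong \cite[Tag 0AGW]{SP}; see also
\cite{Ye}. Shaul extended these facts to derived commutative algebra.

Let $A$ be a commutative non-positive DG-ring, put $\bar A:=\HH^0(A)$, and let
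$\ia\subseteq\bar A$ be a finitely generated ideal. For $M\in\D(A)$, consider
the inequalities
\begin{align}
\injdim_A(\RG M)&\le \injdim_A(M), \tag{Inj}\label{Inj}\\
\flatdim_A(\LL M)&\le \flatdim_A(M). \tag{Fl}\label{Fl}
\end{align}

\begin{thmx}[{\cite[Theorems 3.7 and 4.3]{Sh2}}]\label{thm:shaul}
Suppose that $A$ is noetherian, meaning that $\bar A$ is noetherian and each
$\HH^i(A)$ is finitely generated over it. Then \eqref{Inj} and \eqref{Fl}
hold for all $M\in\D^{\mathrm b}(A)$.
\end{thmx}

Over a noetherian DG-ring, it takes no new idea to extend \eqref{Inj} to
$\D^+(A)$ and \eqref{Fl} to $\D^-(A)$. Beyond that there are counterexamples,
both over non-noetherian rings \cite{QR,SS,Ye} and for unbounded complexes
\cite[Section 5]{CFT}. Our aim is to find the exact range of validity of each
inequality, with no assumption on $A$.

Both inequalities depend only on the localization
\[
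A':=(1+\ia)^{-1}A
\]
(Proposition \ref{prop:loc}). Call a module \emph{$\ia$-noetherian} if for
each of its submodules $L$, some $\ia^mL$ lies in a finitely generated
submodule of $L$. Call a DG-ring $\ia$-noetherian if all its cohomology modules
are. Here is our first main result.

\begin{thm}\label{thm:A}
The inequality \eqref{Inj} holds for all $M\in\D^+(A)$ if and only if $A'$ is
$\ia$-noetherian. In that case \eqref{Fl} holds for all $M\in\D^-(A)$, and
more precisely
\begin{align}
\injdim_A(\RG M)&=\injdim_{\bar A/\ia}\RHom_A(\bar A/\ia,M)
&&(M\in\D^+(A)),\label{eq:injf}\\
\flatdim_A(\LL M)&=\flatdim_{\bar A/\ia}\bigl(\bar A/\ia\Lt M\bigr)
&&(M\in\D^-(A)).\label{eq:flf}
\end{align}
\end{thm}

We prove this in Theorems \ref{thm:inj} and \ref{thm:flat} below.

The criterion appears to be new even for ordinary rings. Quy and Rohrer
\cite{QR} say that a ring $R$ has \emph{ITI} with respect to $\ia$ if
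$\Gamma_\ia$ preserves injective modules. They found several sufficient
conditions, and showed that weak proregularity of $\ia$ is necessary but not
sufficient; see also \cite{SS}. By Corollary \ref{cor:ITI}, ITI holds if and
only if $(1+\ia)^{-1}R$ is pseudo-adhesive in the sense of Fujiwara, Gabber
and Kato \cite{FGK}. This answers several questions of \cite{QR}. For a
principal ideal, $\ia$-noetherian rings are a case of the $S$-noetherian
rings of Anderson and Dumitrescu \cite{AD}.

\subsection{Completion of flat modules}

The inequality \eqref{Fl} requires less. We call $A$ \emph{sequentially
$\ia$-coherent} if, for every perfect DG-module $P$, each sequence in
$\HH^0(P)$ that tends to zero $\ia$-adically lies in a finitely generated
submodule. We also need a condition which involves only the ring $\bar A$:
\begin{equation}\tag{V}\label{V}
\begin{gathered}
\HH^{-j}\bigl(\LL(F/\ib F)\bigr)=0\ \text{ for all $j>0$, all flat
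$\bar A$-modules $F$,}\\
\text{and all finitely generated ideals $\ib\subseteq\bar A$.}
\end{gathered}
\end{equation}
Our second main result is an adic counterpart of Chase's theorem \cite{Ch} on
products of flat modules.

\begin{thm}\label{thm:B}
The inequality \eqref{Fl} holds for all $M\in\D^-(A)$ if and only if $A'$ is
sequentially $\ia$-coherent and \eqref{V} holds. Moreover:
\begin{enumerate}
\item If $\bar A$ is coherent, then \eqref{V} holds if and only if for every
finitely generated ideal $\ib$ there is an $m$ with
$\ib\cap\ia^m\subseteq\ia\ib$.
\item If $\bar A$ is noetherian, then \eqref{Inj} on $\D^+(A)$ and \eqref{Fl}
on $\D^-(A)$ are each equivalent to the following: for every $i$, some
$\ia^m\HH^i(A')$ is finitely generated over $\HH^0(A')$.
\end{enumerate}
\end{thm}

This is contained in Theorem \ref{thm:flat}, Corollary \ref{cor:noeth} and
Proposition \ref{prop:coh}. Coherence together with an Artin--Rees property
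is a known sufficient condition for flatness of a completion; see
\cite[Proposition 4.4]{CdFD} and \cite[Section 3.1]{Ze}. For non-coherent
$\bar A$ we leave \eqref{V} as a vanishing condition. Remark \ref{rem:flat}
shows that it need not even imply weak proregularity.

If $A$ has bounded cohomology, then the criteria in Theorems \ref{thm:A} and
\ref{thm:B} are already forced by the inequalities on $\D^{\mathrm b}(A)$.
So they are also the optimal hypotheses for Theorem \ref{thm:shaul} as stated.

\subsection{Unbounded DG-modules}

Call a DG-module $N$ \emph{$\ia$-perfect} if there is an $m$ such that, for
each $c\in\ia^m$, the morphism $c\cdot 1_N$ factors through a perfect
DG-module. A sequential variant is given in Definition \ref{dfn:main}. Our
third main result covers the whole derived category.

\begin{thm}\label{thm:C}\hfill
\begin{enumerate}
\item The inequality \eqref{Inj} holds on $\D(A)$ if and only if $A'$ is
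$\ia$-noetherian and every cyclic $\HH^0(A')$-module is $\ia$-perfect over
$A'$. Then \eqref{Fl}, \eqref{eq:injf} and \eqref{eq:flf} hold on $\D(A)$
too.
\item The inequality \eqref{Fl} holds on $\D(A)$ if and only if it holds on
$\D^-(A)$ and every finitely presented cyclic $\HH^0(A')$-module is
sequentially $\ia$-perfect over $A'$.
\item If $A$ is noetherian, then \eqref{Inj} holds on $\D(A)$ if and only if
\eqref{Fl} does. When they fail, $\RG$ does not even preserve finiteness of
injective dimension, nor $\LL$ that of flat dimension.
\item If $A$ is noetherian with bounded cohomology, they hold on $\D(A)$ if
and only if $A_\ip$ is quasi-isomorphic to a regular local ring for every
prime $\ip\subseteq\bar A$ with $\ia\not\subseteq\ip$ and
$\ia+\ip\ne\bar A$.
\end{enumerate}
\end{thm}

The four parts are proved in Theorems \ref{thm:unb} and \ref{thm:unbnoeth}
and Corollary \ref{cor:reg}. Part (4) accounts for the counterexample in
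\cite{CFT}. Regularity is known to control related questions about unbounded
complexes; see \cite{II}, and \cite{CIM,Sh4} for the behavior of injective
resolutions under localization.

\section{Preliminaries}

This section fixes notation and introduces our finiteness conditions.

\subsection{Commutative DG-rings}

Our conventions are those of \cite{Sh2}. We fix generators $a_1,\dots,a_r$
of $\ia$, with $r\ge1$, and the letter $x$ always denotes one of them.
Elements of $\bar A$ and their lifts to $A^0$ have the same names. A
\emph{module} is an $\bar A$-module, viewed as a DG-module in degree $0$.
It is \emph{negligible} if a power of $\ia$ kills it. We write
$\D^{\le n}$, $\D^{\ge n}$ and $\tau$ for the standard t-structure and its
truncations, and $[X,Y]:=\Hom_{\D(A)}(X,Y)$.

A DG-module $P$ is \emph{perfect} if it lies in the thick subcategory
generated by $A$, and then $P^*:=\RHom_A(P,A)$. A semi-free DG-module is a
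directed union of finite ones. Hence any finite set of classes in
$\HH(Z\Lt X)$ comes from $\HH(P\Lt X)$, for some morphism $P\to Z$ with $P$
perfect. If $Z\to C$ and $C\to C'$ have perfect fibers, so does $Z\to C'$.

\subsection{Local (co)homology}

For the following facts see \cite[Section 2]{Sh1}, \cite{PSY} and
\cite[Tag 091N]{SP}. Let $K_n$ be the Koszul DG-module on
$a_1^n,\dots,a_r^n$, in its usual inverse system. Then
\[
\RG M\cong\operatorname{hocolim}_n\RHom_A(K_n,M),\qquad
\LL M\cong\operatorname{holim}_n K_n\Lt M .
\]
Also, $\RG M$ is the extended \v Cech complex of $M$, and
$\LL M\cong\Hom_{A^0}(\operatorname{Tel},M)$, where $\operatorname{Tel}$ is a
complex of countably generated free $A^0$-modules in degrees $0,\dots,r$.
The functor $\RG$ preserves $\D^{\ge0}$. The functor $\LL$ preserves
$\D^{\le0}$ and sends $\D^{\ge0}$ into $\D^{\ge-r}$.

A DG-module $M$ is \emph{derived torsion}, that is $\RG M\cong M$, if and only
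if $M[1/x]=0$ for all $x$. It is \emph{derived complete}, that is
$M\cong\LL M$, if and only if $\RHom_A(A[1/x],M)=0$ for all $x$. The latter
complex is the fiber of
\begin{equation}\label{eq:shift}
M^{\N}\to M^{\N},\qquad (u_k)\mapsto(u_k-xu_{k+1}).
\end{equation}
For a module $H$, the kernel and cokernel of \eqref{eq:shift} are
$\Hom(\bar A[1/x],H)$ and $\Ext^1(\bar A[1/x],H)$. So $M$ is derived complete
if and only if these vanish for all its cohomology modules.

If $Z$ is derived torsion, then $\RHom_A(Z,\RG M)\cong\RHom_A(Z,M)$ and
$Z\Lt\LL M\cong Z\Lt M$. Taking $Z=K_n\Lt N$ gives two formulas. If
$\RHom_A(N,\RG M)$ is derived torsion, then
\begin{equation}\label{eq:colim}
\Ext^i_A(N,\RG M)\cong\varinjlim_n\Ext^i_A(K_n\Lt N,M).
\end{equation}
If $N\Lt\LL M$ is derived complete, then
\begin{equation}\label{eq:lim}
N\Lt\LL M\cong\LL(N\Lt M)\cong\operatorname{holim}_n K_n\Lt N\Lt M .
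\end{equation}

\subsection{Homological dimensions}

By \cite[Theorems 3.2 and 4.1]{Sh2} and \cite[Theorems 2.4.I and 2.4.F]{AF},
for any $M\in\D(A)$:
\begin{itemize}
\item $\injdim_AM\le n$ if and only if $\RHom_A(N,M)\in\D^{\le n}$ for all
modules $N$, and it is enough to test cyclic $N$;
\item $\flatdim_AM\le n$ if and only if $N\Lt M\in\D^{\ge-n}$ for all modules
$N$, and it is enough to test $N=\bar A/\ib$ with $\ib$ finitely generated.
\end{itemize}
Call $I$ \emph{injective} if $I\in\D^{\ge0}$ and $\injdim_AI\le0$. By
\cite[Theorems 1.1 and 1.2]{Sh3}, the modules $\HH^0(I)$ with $I$ injective
are exactly the injective modules, and
\begin{equation}\label{eq:injH}
\HH^i(I)\cong\Hom_{\bar A}(\HH^{-i}(A),\HH^0(I)).
\end{equation}
Call $G$ \emph{flat} if $G\in\D^{\le0}$ and $\flatdim_AG\le0$. Then $-\Lt G$
is t-exact, so $\HH^0(G)$ is a flat module, and for all $Z\in\D(A)$
\begin{equation}\label{eq:flatH}
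\HH^i(Z\Lt G)\cong\HH^i(Z)\otimes_{\bar A}\HH^0(G).
\end{equation}

\begin{prop}\label{prop:loc}
The inequality \eqref{Inj} holds on $\D(A)$, respectively $\D^+(A)$, if and
only if it holds on $\D(A')$, respectively $\D^+(A')$. The same is true for
\eqref{Fl}, with $\D^-$ in place of $\D^+$. It is also true for
\eqref{eq:injf}, \eqref{eq:flf}, and the preservation of finiteness of either
dimension.
\end{prop}
\begin{proof}
The category $\D(A')$ is a full subcategory of $\D(A)$, and its objects have
the same dimensions over $A$ and over $A'$. This gives one direction.

For the other, note that $1+\ia$ acts invertibly on $K_n$ and on
$\bar A/\ia$. So replacing $M$ by $\RHom_A(A',M)$ changes neither $\RG M$ nor
$\RHom_A(\bar A/\ia,M)$. This replacement preserves $\D^+$ and, by adjunction,
does not raise injective dimension. In the flat case, use $A'\Lt M$.
\end{proof}

Condition \eqref{V} is likewise unchanged by this localization. So
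\textbf{from now on we assume that $\ia$ lies in the Jacobson radical of
$\bar A$}, that is $A'=A$. The exceptions are statements about an ordinary
ring called $R$.

\subsection{Finiteness conditions}

\begin{dfn}\label{dfn:main}\hfill
\begin{enumerate}
\item A module is \emph{$\ia$-finite} if it has a finitely generated
submodule with negligible quotient. Thus it is $\ia$-noetherian if all its
submodules are $\ia$-finite.
\item A sequence of elements $y_n$ of modules $H_n$ is \emph{null} if for
each $m$ we have $y_n\in\ia^mH_n$ for almost all $n$.
\item A DG-module $Z$ is \emph{sequentially $\ia$-perfect} if for all perfect
$Q_n$ and every null sequence $f_n\in[Q_n,Z]$, there is one morphism $P\to Z$,
with $P$ perfect, through which every $f_n$ factors.
\end{enumerate}
\end{dfn}

The elements $c$ for which $c\cdot1_Z$ factors through a perfect DG-module
form an ideal. So $Z$ is $\ia$-perfect as soon as this ideal contains a power
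of each $x$. A bounded DG-module with negligible cohomology is $\ia$-perfect,
because a power of $\ia$ kills its identity morphism.

\begin{lem}\label{lem:serre}\hfill
\begin{enumerate}
\item The $\ia$-noetherian modules form a Serre subcategory.
\item If $H$ is $\ia$-noetherian, then the tower $\HH^{-j}(K_n\Lt H)$ is
pro-zero for each $j>0$.
\item If $A$ is $\ia$-noetherian, then so are all finitely generated modules
and all cohomology modules of perfect DG-modules. Moreover, $A[1/x]$ is
noetherian, $A$ is sequentially $\ia$-coherent, and \eqref{V} holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows because $\ia$-finite modules are closed under quotients and
extensions.

(2) The $x$-power torsion of an $\ia$-noetherian module is $\ia$-finite, so a
single power of $x$ kills it. We now argue as in \cite{GM}, by induction on the
number of elements in the Koszul complex. Take $x=a_r$, and let $H_n^{-j}$ be
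the Koszul cohomology of $H$ on $a_1^n,\dots,a_{r-1}^n$. There are exact
sequences
\[
0\to H_n^{-j}/x^nH_n^{-j}\to\HH^{-j}(K_n\Lt H)\to(0:_{H_n^{1-j}}x^n)\to0 .
\]
The left tower is pro-zero by induction. On the right, the transition from
level $m$ to level $n$ lands in $x^{m-n}$ times the $x$-power torsion of
$H_n^{1-j}$. By (1), it vanishes for $m\gg n$.

(3) The first claim follows from (1). An $\ia$-finite module becomes finitely
generated after inverting $x$, and each null sequence in it lies in a finitely
generated submodule. Finally, for $F$ flat we have
$\HH^{-j}(K_n\Lt F/\ib F)\cong\HH^{-j}(K_n\Lt\bar A/\ib)\otimes_{\bar A}F$.
So (2) gives \eqref{V}.
\end{proof}

\section{Injective dimension of local cohomology}

In this section we prove the injective part of Theorem \ref{thm:A}. The first
step is to approximate cyclic modules by perfect DG-modules.

\begin{lem}\label{lem:approx}
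Let $A$ be $\ia$-noetherian, $N$ a cyclic module, and $k\ge1$. Then there is a
triangle $P\to N\to C\to P[1]$ with $P$ perfect, $C\in\D^{\le-1}$, and
$\HH^i(C)$ negligible for all $i>-k$.
\end{lem}
\begin{proof}
For $k=1$ take $P=A$. Given a triangle for $k$, the module $\HH^{-k}(C)$ is
$\ia$-finite by Lemma \ref{lem:serre}. Choose $A^{\oplus d}[k]\to C$ with
negligible cokernel on $\HH^{-k}$, and replace $C$ by the cone of this
morphism.
\end{proof}

\begin{lem}\label{lem:tors}
Let $A$ be $\ia$-noetherian, $N$ a cyclic module, and $T$ derived torsion. If
$T\in\D^+(A)$, or if $N$ is $\ia$-perfect, then $\RHom_A(N,T)$ is derived
torsion.
\end{lem}
\begin{proof}
The functor $Y(Z):=\RHom_A(Z,T)[1/x]$ vanishes on perfect DG-modules. As $x$
acts invertibly on its values, it also vanishes on $\ia$-perfect ones. This
settles the second case. If $T\in\D^{\ge t}$, then with $C$ as in Lemma
\ref{lem:approx},
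\[
Y(N)\cong Y(C)\cong Y(\tau^{\le-k}C)\in\D^{\ge t+k}.
\]
Since $k$ is arbitrary, $Y(N)=0$.
\end{proof}

\begin{prop}\label{prop:injf}
Let $A$ be $\ia$-noetherian and $M\in\D(A)$. If $\RHom_A(N,\RG M)$ is derived
torsion for all cyclic $N$, then $M$ satisfies \eqref{Inj} and the equality in
\eqref{eq:injf}.
\end{prop}
\begin{proof}
Let $d$ be the right side of \eqref{eq:injf}. By adjunction, $d$ is the
supremum of those $i$ with $\Ext^i_A(L,M)\ne0$ for some module $L$ killed by
$\ia$. Filtering by powers of $\ia$, we may allow all negligible $L$. For
such $L$ we have $\Ext^i_A(L,M)\cong\Ext^i_A(L,\RG M)$. So $d$ is at most
$\injdim_AM$, and at most $\injdim_A\RG M$.

Now let $N$ be cyclic. By \eqref{eq:colim} and Lemma \ref{lem:serre}(2),
\[
\Ext^i_A(N,\RG M)\cong\varinjlim_n\Ext^i_A\bigl(\HH^0(K_n\Lt N),M\bigr).
\]
The modules $\HH^0(K_n\Lt N)$ are negligible, so this vanishes for $i>d$.
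\end{proof}

For the converse we adapt the argument of the Bass--Papp theorem.

\begin{lem}\label{lem:sep}
Suppose that $\Gamma_\ia$ preserves injective $\bar A$-modules, and let $H$ be
a module.
\begin{enumerate}
\item For each $0\ne y\in H$ there is a homomorphism from $H$ to an
$\ia$-torsion injective module which does not kill $y$.
\item If each homomorphism from $H$ to an $\ia$-torsion injective module is
killed by a power of $\ia$, then $H$ is $\ia$-noetherian.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Map $\bar Ay$ onto a simple module. Since $\ia$ is in the radical, this
simple module embeds in $\Gamma_\ia(J)$ for some injective $J$. Now extend the
map to $H$.

(2) Suppose that $L\subseteq H$ is not $\ia$-finite. Put $L_0=0$, and choose
inductively $z_n\in L$ and $c_n\in\ia^n$ with
$c_nz_n\notin L_{n-1}:=\sum_{i<n}\bar Az_i$. By (1) there are $\ia$-torsion
injectives $E_n$ and maps $g_n:H\to E_n$ with $g_n(L_{n-1})=0$ and
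$g_n(c_nz_n)\ne0$. Together they define a map
\[
\bigcup_nL_n\to\bigoplus_nE_n\subseteq\Gamma_\ia\Bigl(\prod_nE_n\Bigr).
\]
The last module is injective, so this map extends to $H$. No power of $\ia$
kills the extension, a contradiction.
\end{proof}

We can now prove the main result of the section.

\begin{thm}\label{thm:inj}
The following are equivalent:
\begin{enumerate}
\item \eqref{Inj} holds for all $M\in\D^+(A)$.
\item \eqref{Inj} holds for all injective $M$.
\item $A$ is $\ia$-noetherian.
\end{enumerate}
They imply \eqref{eq:injf}.
\end{thm}
\begin{proof}
By Lemma \ref{lem:tors} and Proposition \ref{prop:injf}, (3) implies (1) and
\eqref{eq:injf}. Clearly (1) implies (2).

Assume (2). Let $J$ be an injective module, and write $J=\HH^0(I)$ with $I$
injective. Then $\RG I$ is injective, so $\HH^0(\RG I)=\Gamma_\ia(J)$ is an
injective module. By \eqref{eq:injH},
\[
\Hom_{\bar A}(\HH^{-i}(A),\Gamma_\ia(J))\cong\HH^i(\RG I),
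\]
and the right side is $\ia$-torsion. So Lemma \ref{lem:sep}(2) applies to every
$\HH^{-i}(A)$.
\end{proof}

If $A$ has bounded cohomology, the DG-modules in (2) are bounded, by
\eqref{eq:injH}.

\begin{cor}\label{cor:ITI}
Let $R$ be a commutative ring, $\ia\subseteq R$ a finitely generated ideal,
and $R':=(1+\ia)^{-1}R$. The following are equivalent:
\begin{enumerate}
\item $\Gamma_\ia(J)$ is injective for every injective $R$-module $J$.
\item $R'$ is $\ia$-noetherian.
\item $R'$ is pseudo-adhesive: each $R'[1/x]$ is noetherian, and
$\Gamma_\ia(N)$ is negligible for every finitely generated $R'$-module $N$.
\end{enumerate}
\end{cor}
\begin{proof}
An $R'$-module is injective over $R'$ if and only if it is injective over $R$.
So (1) passes to $R'$, and Lemma \ref{lem:sep}(2) with $H=R'$ gives (2).
Conversely, (2) implies (1) by Theorem \ref{thm:inj} and Proposition
\ref{prop:loc}, since $\Gamma_\ia(J)=\HH^0(\RG J)$.

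Lemma \ref{lem:serre} shows that (2) implies (3). Assume (3), and let
$\ib\subseteq R'$ be an ideal. Choose a finitely generated
$\ib_0\subseteq\ib$ with $\ib_0[1/x]=\ib[1/x]$ for all $x$. Then
$\ib/\ib_0\subseteq\Gamma_\ia(R'/\ib_0)$ is negligible, so $\ib$ is
$\ia$-finite.
\end{proof}

\begin{rem}\label{rem:QR}
By condition (2), ITI with respect to a finitely generated ideal passes to
quotient rings. This was left open in \cite{QR}. Questions (B), (D) and (G)
of that paper have negative answers, as we now show. Let $k$ be a field.

The ring of eventually constant sequences in $k[[x]]$ has noetherian local
rings, and $x$ lies in its radical. Inverting $x$ gives a ring with infinitely
many orthogonal idempotents. So ITI fails for $(x)$, although it holds at every
prime. This answers (B) and (D).

For $R=k[t_1,t_2,\dots]$ and $\ia=(t_1)$, the primes $(t_2,\dots,t_n)$ give a
strictly increasing chain in $R'[1/t_1]$. So ITI fails here too, which
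answers (G).
\end{rem}

\section{Flat dimension of derived completion}

We turn to Theorem \ref{thm:B} and the flat part of Theorem \ref{thm:A}. By
\eqref{eq:shift}, a cohomology class of $\RHom_A(A[1/x],Z)$ is represented by
sequences $(u_k)$, $(v_k)$ in $Z$ with $du_k=0$ and $u_k-xu_{k+1}=dv_k$. The
next lemma explains why only null sequences matter.

\begin{lem}\label{lem:null}
Every such class has a representative with $u_k,v_k\in x^kZ$ for all $k$.
\end{lem}
\begin{proof}
Put $h_k:=\sum_{j=k}^{2k-1}x^{j-k}v_j$. Subtracting the coboundary
$(dh_k,\,h_k-xh_{k+1})_k$ from $(u_k,v_k)_k$ leaves
$(x^ku_{2k},\ x^kv_{2k}+x^{k+1}v_{2k+1})_k$.
\end{proof}

\begin{lem}\label{lem:compl}
Let $A$ be sequentially $\ia$-coherent, and let $N=\bar A/\ib$ with $\ib$
finitely generated. If $X\in\D^-(A)$ is derived complete, so is $N\Lt X$.
\end{lem}
\begin{proof}
Put $Y(Z):=\RHom_A(A[1/x],Z\Lt X)$, so that $Y$ vanishes on perfect DG-modules.
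Let $\xi\in\HH^iY(N)$. We claim that for each $k\ge2$ there is a triangle
$P\to N\to C\to P[1]$, with $P$ perfect and $C\in\D^{\le-2}$, such that the
image of $\xi$ in $\HH^iY(C)$ lifts to a class
$\eta\in\HH^iY(\tau^{\le-k}C)$.

The claim implies $\xi=0$. Indeed, $Y(N)\to Y(C)$ is an isomorphism, and if
$X\in\D^{\le t}$ then $Y(\tau^{\le-k}C)\in\D^{\le t-k+1}$.

For $k=2$, let $P$ be the Koszul DG-module on generators of $\ib$. Assume the
claim for $k$, and put $H:=\HH^{-k}(C)\cong\HH^{1-k}(P)$. Take $X$ to be
K-flat, and apply Lemma \ref{lem:null} with $Z=H[k]\otimes_AX$ to the image of
$\eta$ in $\HH^iY(H[k])$. The $n$th terms of the resulting representative are
finite sums of tensors $(x^ny)\otimes z$. The elements $x^ny\in H$ that occur
form a null sequence, so they lie in a finitely generated submodule
$L\subseteq H$. Hence $\eta$ maps to zero in $\HH^iY((H/L)[k])$.

Let $C'$ be the cone of a morphism $A^{\oplus d}[k]\to C$ with image $L$ on
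$\HH^{-k}$. Then $\HH^{-k}(C')=H/L$. So the image of $\eta$ in
$\HH^iY(\tau^{\le-k}C')$ lifts to $\HH^iY(\tau^{\le-k-1}C')$, which proves
the claim for $k+1$.
\end{proof}

\begin{prop}\label{prop:flf}
Assume \eqref{V}, and let $M\in\D(A)$. Suppose that $N\Lt\LL M$ is derived
complete for all $N=\bar A/\ib$ with $\ib$ finitely generated. Then $M$
satisfies \eqref{Fl}. If $A$ is $\ia$-noetherian, then $M$ also satisfies the
equality in \eqref{eq:flf}.
\end{prop}
\begin{proof}
Suppose $\flatdim_AM\le n$. By \cite[Theorem 2.4.F]{AF}, $\bar A\Lt M$ is
isomorphic to a K-flat complex $F$ of flat modules with $F^i=0$ for $i<-n$.
By \eqref{eq:lim}, $N\Lt\LL M\cong\LL(F/\ib F)$. The functor $\LL$ sends the
subcomplex of $F/\ib F$ in degrees $\ge r-n$ into $\D^{\ge-n}$. By \eqref{V},
it also sends each of the finitely many remaining terms into $\D^{\ge-n}$.
This proves \eqref{Fl}.

Let $f$ be the right side of \eqref{eq:flf}. It is the supremum of those $i$
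with $\HH^{-i}(L\Lt M)\ne0$ for some negligible $L$. For such $L$ we have
$L\Lt M\cong L\Lt\LL M$, so $f\le\flatdim_A\LL M$. If $A$ is $\ia$-noetherian,
then by Lemma \ref{lem:serre}(2) the towers
\[
\HH^i(K_n\Lt N\Lt M)\quad\text{and}\quad\HH^i\bigl(\HH^0(K_n\Lt N)\Lt M\bigr)
\]
are pro-isomorphic. The second is zero for $i<-f$. Now \eqref{eq:lim} and the
Milnor sequence give $N\Lt\LL M\in\D^{\ge-f}$.
\end{proof}

For the converse, we encode a null sequence as a convergent series.

\begin{lem}\label{lem:sum}
Suppose that $\widehat A:=\LL A$ is flat. Let $Q_n$ be perfect, put
$X:=\LL(\bigoplus_nQ_n^*)$, and let $Z\in\D(A)$ be such that $Z\Lt X$ is derived
complete. Given a null sequence $f_n\in[Q_n,Z]$, there are classes
$\xi_1,\dots,\xi_r\in\HH^0(Z\Lt X)$ with the following property: if
$g:Z\to Z'$ kills them all, then $gf_n=0$ for every $n$.
\end{lem}
\begin{proof}
We can write $f_n=\sum_ja_j^{w_n}h_{n,j}$ with $w_n\to\infty$. So it suffices
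to construct one class $\xi$ in the case $f_n=x^{w_n}h_n$.

View $h_n\in[Q_n,Z]=\HH^0(Z\Lt Q_n^*)$ as an element of the derived complete
module $\HH^0(Z\Lt X)$. Put $v_k:=\sum_{w_n=k}h_n$, a finite sum. There is a
unique sequence $(u_k)$ with $u_k-xu_{k+1}=v_k$ for all $k$. Let $\xi:=u_0$.

The DG-module $\LL Q_n^*\cong Q_n^*\Lt\widehat A$ is a direct summand of $X$.
By \eqref{eq:flatH}, the corresponding summand of $\HH^0(Z\Lt X)$ is
$[Q_n,Z]\otimes_{\bar A}\HH^0(\widehat A)$. Solutions are unique in this
summand too, so $\xi$ projects to $x^{w_n}h_n\otimes1=f_n\otimes1$. Hence, if
$g$ kills $\xi$, then $gf_n\otimes1=0$ in
$[Q_n,Z']\otimes_{\bar A}\HH^0(\widehat A)$.

Finally, $y\otimes1\ne0$ for every nonzero element $y$ of a module. Indeed, by
flatness this can be checked in $\bar Ay\otimes\HH^0(\widehat A)$. The module
$\bar Ay$ has a simple quotient, which is killed by $\ia$, and
$\HH^0(\widehat A)/\ia\HH^0(\widehat A)=\bar A/\ia$.
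\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm:flat}
The following are equivalent:
\begin{enumerate}
\item \eqref{Fl} holds for all $M\in\D^-(A)$.
\item \eqref{Fl} holds for all flat $M$.
\item $A$ is sequentially $\ia$-coherent and \eqref{V} holds.
\end{enumerate}
If $A$ is $\ia$-noetherian, then these conditions and \eqref{eq:flf} hold.
\end{thm}
\begin{proof}
Lemma \ref{lem:compl} and Proposition \ref{prop:flf} show that (3) implies (1).
With Lemma \ref{lem:serre}(3), they also give the last assertion. Clearly (1)
implies (2).

Assume (2), so that $\LL$ preserves flat DG-modules. Let $P$ be perfect, and
let $y_n\in\HH^0(P)=[A,P]$ be a null sequence. Apply Lemma \ref{lem:sum} with
$Q_n=A$ and $Z=P$. Here $X$ is flat. So by \eqref{eq:flatH}, the classes
$\xi_j$ lie in $L\otimes_{\bar A}\HH^0(X)$ for some finitely generated
$L\subseteq\HH^0(P)$. Let $g$ be the map from $P$ to the cone of a morphism
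$A^{\oplus d}\to P$ with image $L$ on $\HH^0$. Then $g$ kills the $\xi_j$, so
each $y_n$ lies in $\ker\HH^0(g)=L$. Thus $A$ is sequentially $\ia$-coherent.

To prove \eqref{V}, suppose first that $F$ is the colimit of a sequence of
finite free modules. Lifting the transition matrices to $A^0$ gives a flat
DG-module $M$ with $\bar A\Lt M\cong F$. By Lemma \ref{lem:compl} and
\eqref{eq:lim},
\[
\LL(F/\ib F)\cong\bar A/\ib\Lt\LL M\in\D^{\ge0}.
\]
By Lazard's theorem, a general flat $F$ is a directed colimit of finite free
modules. A cocycle of $\Hom_{A^0}(\operatorname{Tel},F/\ib F)$ involves
countably many elements and relations. It therefore comes from a cocycle for
the colimit over an increasing sequence of indices. If its degree is negative,
it is a coboundary by the first case.
\end{proof}

If $A$ has bounded cohomology, the DG-modules in (2) are bounded, by
\eqref{eq:flatH}.

\begin{cor}\label{cor:noeth}
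If $\bar A$ is noetherian, then \eqref{Inj} on $\D^+(A)$ and \eqref{Fl} on
$\D^-(A)$ are each equivalent to the condition that for every $i$, some
$\ia^m\HH^i(A)$ is finitely generated.
\end{cor}
\begin{proof}
The condition makes $A$ $\ia$-noetherian, which gives both inequalities. If it
fails for $H=\HH^i(A)$, choose $y_n\in\ia^nH$ outside the span of
$y_1,\dots,y_{n-1}$. This null sequence lies in no noetherian submodule. So $A$
is not sequentially $\ia$-coherent, hence not $\ia$-noetherian, and both
inequalities fail.
\end{proof}

\begin{prop}\label{prop:coh}
Let $R$ be a coherent commutative ring and $\ia\subseteq R$ a finitely
generated ideal. The following are equivalent:
\begin{enumerate}
\item Condition \eqref{V} holds for $R$.
\item The $\ia$-adic completion $\Lambda_\ia F$ of every flat $R$-module $F$
is flat.
\item For every finitely generated ideal $\ib$ there is an $m$ with
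$\ib\cap\ia^m\subseteq\ia\ib$.
\end{enumerate}
\end{prop}
\begin{proof}
The ring $(1+\ia)^{-1}R$ is coherent, hence sequentially $\ia$-coherent. So by
Theorem \ref{thm:flat}, (1) implies that $\LL F$ is a flat module for every
flat $F$.

Assume (3). Applying it to $\ib,\ia\ib,\ia^2\ib,\dots$ shows that the tower
$\Tor_1^R(R/\ia^m,R/\ib)=(\ib\cap\ia^m)/\ia^m\ib$ is pro-zero. Every finitely
presented module has a finite filtration with factors of the form $R/\ib$, so
the same holds for it. Thus for finitely presented modules $Z\subseteq Z'$ and
any $l$, we have $Z\cap\ia^mZ'\subseteq\ia^lZ$ for $m\gg0$.

Apply this to $Z'=(K_n\otimes R/\ib)^{-j}$, with $j>0$, and its submodule $Z$
of cycles. The transition map from level $m$ has image in $\ia^{m-n}Z'$, and
$\ia^lZ$ consists of boundaries for large $l$. So the tower
$\HH^{-j}(K_n\otimes R/\ib)$ is pro-zero, which gives (1) as in Lemma
\ref{lem:serre}(3). The case $\ib=0$ also gives $\LL F\cong\Lambda_\ia F$ for
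flat $F$, and (2) follows.

Now assume (1) or (2). The module $F:=R^{\N}/R^{(\N)}$ is flat, being a
directed colimit of products of copies of $R$ \cite{Ch}. Put
$G:=\HH^0(\LL F)$ in the first case and $G:=\Lambda_\ia F$ in the second. In
both cases $G$ is flat, $G/\ia G=F/\ia F$, and $\Hom(R[1/x],G)=0$.

If (3) fails for $\ib$, choose
$u_m=\sum_ja_j^mv_{j,m}\in\ib\setminus\ia\ib$ for every $m$. The class $u$ of
$(u_m)$ lies in $\ib F$ but not in $\ia\ib F$. The class of
$(a_j^mv_{j,m})_m$ is in the image of the map $R[1/a_j]\to F$ given by
$a_j^{-k}\mapsto(a_j^{m-k}v_{j,m})_{m\ge k}$. So $u$ maps to zero in $G$, and
hence in $\ib\otimes G\subseteq G$. It then maps to zero in
$(\ib/\ia\ib)\otimes G=\ib F/\ia\ib F$, a contradiction.
\end{proof}

\begin{rem}\label{rem:flat}
The ring $k[t_1,t_2,\dots]$ is a directed union of noetherian subrings over
which it is flat. So it is coherent and satisfies Proposition
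\ref{prop:coh}(3). By Remark \ref{rem:QR}, \eqref{Fl} on $\D^-$ does not imply
\eqref{Inj} on $\D^+$.

Nor does it imply weak proregularity. Let
$T=\bigoplus_{n\ge1}k[[x]]/(x^n)$, $R=k[[x]]\ltimes T$ and $\ia=(x)$. The
$x$-power torsion of $R$ is unbounded. Any matrix over $R$, multiplied by a
power of $x$, has entries in $k[[x]]$ and can be diagonalized. Hence kernels
of matrices are $\ia$-finite, and $R$ is sequentially $\ia$-coherent.

For $F$ flat, $\Gamma_\ia F=T\otimes_RF$ is a direct sum of negligible modules,
so $\HH^{-1}(\LL F)=\varprojlim(0:_Fx^n)=0$. For a finitely generated ideal
$\ib$, either $\ib$ or $R/\ib$ is negligible. So a power of $x$ on $F/\ib F$
factors through $F$, and therefore kills $\HH^{-1}(\LL(F/\ib F))$. This module
is $x$-torsion free, so \eqref{V} holds.
\end{rem}

\section{Unbounded DG-modules}

This section is devoted to Theorem \ref{thm:C}. The key point is that a bound
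for DG-modules of finite dimension constrains all derived torsion, or all
derived complete, DG-modules. We pass from the former to the latter by brutal
truncation.

\begin{lem}\label{lem:brutal}
Every $Z\in\D(A)$ fits into triangles
\[
W\to Z\to I\to W[1]\qquad\text{and}\qquad F\to Z\to W'\to F[1]
\]
with $W\in\D^{\ge1}$, $\injdim_AI\le0$, $\flatdim_AF\le0$ and
$W'\in\D^{\le-1}$.
\end{lem}
\begin{proof}
For the second triangle, take $Z$ semi-free, and let $F$ be the DG-submodule
spanned by the basis elements of degree $\ge0$.

For the first, choose a semi-free resolution $\tilde N$ of each cyclic module
$N$, and an infinite regular cardinal $\kappa$ larger than all their
cardinalities. Build a continuous chain $(Z_\alpha)_{\alpha<\kappa}$ with
$Z_0=Z$. Here $Z_{\alpha+1}$ is the mapping cone of the sum of all
homomorphisms of DG-modules $\tilde N[-i]\to Z_\alpha$ with $i\ge1$. Let $I$ be
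the union. Any homomorphism $\tilde N[-i]\to I$ with $i\ge1$ lands in some
$Z_\alpha$, so it is null-homotopic. Thus $\injdim_AI\le0$. The quotient $I/Z$
is filtered by sums of DG-modules $\tilde N[1-i]\in\D^{\ge0}$. Hence
$W:=(I/Z)[-1]\in\D^{\ge1}$.
\end{proof}

\begin{prop}\label{prop:key}
Let $N$ be a module, let $j\ge0$, and let $B\to P\to N\to B[1]$ be a triangle
with $P$ perfect.
\begin{enumerate}
\item Suppose that $B\in\D^{\le-j}$, and that $\injdim_A\RG M\le j$ whenever
$\injdim_AM\le0$. Then $\RHom_A(N,-)$ preserves derived torsion DG-modules.
\item Suppose that $B\in\D^{\le-j-1}$, and that $\flatdim_A\LL M\le j$ whenever
$\flatdim_AM\le0$. Then $N\Lt-$ preserves derived complete DG-modules.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $T$ be derived torsion. Applying $\RG$ to the first triangle of Lemma
\ref{lem:brutal} gives a morphism $T\to T':=\RG I$ with fiber in $\D^{\ge1}$.
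Since $B[-j]\in\D^{\le0}$, the map $\Ext^j_A(B,T)\to\Ext^j_A(B,T')$ is
injective. By hypothesis $\Ext^{j+1}_A(N,T')=0$, so $\Ext^j_A(B,T')$ is a
quotient of the $\ia$-torsion module $\Ext^j_A(P,T')$. Hence $\Ext^j_A(B,T)$
is $\ia$-torsion. This applies to all shifts of $T$. So $\RHom_A(B,T)$ is
derived torsion, and therefore so is $\RHom_A(N,T)$.

(2) Let $X$ be derived complete. Applying $\LL$ to the second triangle gives a
triangle $X'\to X\to X''\to X'[1]$ of derived complete DG-modules, with
$\flatdim_AX'\le j$ and $X''\in\D^{\le-1}$. Put
$Y(Z):=\RHom_A(A[1/x],N\Lt Z)$. Then $Y(X')\in\D^{\ge-j}$. Since $P\Lt X''$ is
derived complete,
\[
Y(X'')\cong\RHom_A(A[1/x],B[1]\Lt X'')\in\D^{\le-j-2}.
\]
Hence $\HH^{-j-1}Y(X)=0$. This applies to all shifts of $X$, so $Y(X)=0$.
\end{proof}

\begin{lem}\label{lem:perf}
Let $A$ be $\ia$-noetherian and $N$ a cyclic module. Then $N$ is $\ia$-perfect
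in each of the following cases:
\begin{enumerate}
\item $\RHom_A(N,-)$ preserves derived torsion DG-modules.
\item $A$ has bounded cohomology, and each $N[1/x]$ is perfect over $A[1/x]$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that $N[1/x]$ is perfect in case (1) as well. Over the noetherian
DG-ring $A[1/x]$, a finitely generated module of finite flat dimension is
perfect \cite[Proposition 7.2.4.23]{Lu}. So suppose that $N[1/x]$ has infinite
flat dimension. Then there are integers $i_1<i_2<\cdots$ and cyclic modules
$L_n$ with $x^n\HH^{-i_n}(N\Lt L_n)\ne0$. By Corollary \ref{cor:ITI} and Lemma
\ref{lem:sep}(1), there are $\ia$-torsion injective modules $E_n$ and elements
\[
e_n\in\Hom_{\bar A}\bigl(\HH^{-i_n}(N\Lt L_n),E_n\bigr)
\cong\Ext^{i_n}_A(N,T_n),\qquad T_n:=\Hom_{\bar A}(L_n,E_n),
\]
with $x^ne_n\ne0$. The DG-module
$T:=\bigoplus_nT_n[i_n]\cong\prod_nT_n[i_n]$ is derived torsion. But the
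element $(e_n)\in[N,T]$ is killed by no power of $x$, contradicting (1).

In both cases we can therefore choose $d\ge1$ such that $[N,Z]=0$ whenever
$Z\in\D^{\le-d}$ is a DG-module over some $A[1/x]$. Take the triangle
$P\to N\xrightarrow{\phi}C\to P[1]$ of Lemma \ref{lem:approx} for $k=d+r$. By
the \v Cech description, the cone of $\RG C\to C$ is a finite extension of
DG-modules $C[1/y][-p]$, where $0\le p<r$ and $y$ is a product of $p+1$ of the
$a_j$. These lie in $\D^{\le-d}$. So $\phi$ lifts to an element of
$[N,\RG C]$.

The module $[N,\RG C]$ is $\ia$-torsion. In case (1) this is the hypothesis.
In case (2) it follows from Lemma \ref{lem:tors}, because $C$ is bounded.
Hence $\ia^m\phi=0$ for some $m$, so $c\cdot1_N$ factors through $P$ for all
$c\in\ia^m$.
\end{proof}

We are ready to prove the criteria for an arbitrary DG-ring.

\begin{thm}\label{thm:unb}\hfill
\begin{enumerate}
\item \eqref{Inj} holds on $\D(A)$ if and only if $A$ is $\ia$-noetherian and
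every cyclic module is $\ia$-perfect. Then \eqref{Fl}, \eqref{eq:injf} and
\eqref{eq:flf} hold on $\D(A)$.
\item \eqref{Fl} holds on $\D(A)$ if and only if it holds on $\D^-(A)$ and
$\bar A/\ib$ is sequentially $\ia$-perfect for every finitely generated
ideal $\ib$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that \eqref{Inj} holds on $\D(A)$. Then $A$ is $\ia$-noetherian by
Theorem \ref{thm:inj}. For cyclic $N$, apply Proposition \ref{prop:key}(1) with
$P=A$ and $j=0$, and then Lemma \ref{lem:perf}.

The converse and \eqref{eq:injf} follow from Lemma \ref{lem:tors} and
Proposition \ref{prop:injf}. If $X$ is derived complete, the functor
$\RHom_A(A[1/x],-\Lt X)$ vanishes on perfect DG-modules, hence on $\ia$-perfect
ones. So Proposition \ref{prop:flf} gives \eqref{Fl} and \eqref{eq:flf}.

(2) Let $N=\bar A/\ib$, and suppose that \eqref{Fl} holds on $\D(A)$. Apply
Proposition \ref{prop:key}(2) with $j=0$ and $P$ the Koszul DG-module on
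generators of $\ib$. It shows that $N\Lt-$ preserves derived completeness.
Given a null sequence $f_n\in[Q_n,N]$, the classes $\xi_j$ of Lemma
\ref{lem:sum} come from some morphism $P'\to N$ with $P'$ perfect. They are
killed by the map from $N$ to its cone. So every $f_n$ factors through $P'$.

Conversely, assume the two conditions. By Theorem \ref{thm:flat} and
Proposition \ref{prop:flf}, it suffices to show that $H:=\HH^i(N\Lt X)$ is
derived complete for every $i$ and every derived complete $X$.

Each element of $H$ comes from a morphism $Q\to N$ with $Q$ perfect. Since $N$
is sequentially $\ia$-perfect, it follows that each null sequence in $H$ lies
in the image of $\HH^i(P\Lt X)$, for one morphism $P\to N$ with $P$ perfect.
The module $\HH^i(P\Lt X)$ is derived complete. By Lemma \ref{lem:null}, every
class in $\Ext^1(\bar A[1/x],H)$ is represented by a null sequence. Hence
$\Ext^1(\bar A[1/x],H)=0$, for all $i$ and $X$.

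Now let $u:\bar A[1/x]\to H$ be a homomorphism. Its image is generated by the
null sequence $u(x^{-k})$, so it lies in the image of some $\HH^i(P\Lt X)$ as
above. Since $P$ has finite flat dimension, for large $t$ it then lies in the
image of $H':=\HH^i(N\Lt\tau^{\le t}X)$. The kernel of $H'\to H$ is a quotient
of $\HH^{i-1}(N\Lt\tau^{>t}X)$. By the previous paragraph, the right exact
functor $\Ext^1(\bar A[1/x],-)$ vanishes on this kernel. So $u$ lifts to $H'$.
But $H'$ is derived complete by Lemma \ref{lem:compl}, so $u=0$.
\end{proof}

In the noetherian case the two criteria coincide.

\begin{thm}\label{thm:unbnoeth}
If $A$ is noetherian, the following are equivalent:
\begin{enumerate}
\item Every cyclic module is $\ia$-perfect.
\item \eqref{Inj} holds on $\D(A)$.
\item \eqref{Fl} holds on $\D(A)$.
\item $\injdim_A\RG M<\infty$ whenever $\injdim_AM<\infty$.
\item $\flatdim_A\LL M<\infty$ whenever $\flatdim_AM<\infty$.
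\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:unb}, (1) implies (2) and (3), which imply (4) and (5)
respectively. Let $N$ be cyclic. It has a semi-free resolution in $\D^{\le0}$
with finitely many basis elements in each degree. Let $P_n$ be spanned by those
of degree $\ge-n$. Then $N\cong\operatorname{hocolim}P_n$, and the fiber of
$P_n\to N$ lies in $\D^{\le-n}$.

Assume (4). There is a $j\ge0$ such that $\injdim_A\RG M\le j$ whenever
$\injdim_AM\le0$. Otherwise, a product of counterexamples for $j=0,1,\dots$
would violate (4). Now Proposition \ref{prop:key}(1) and Lemma \ref{lem:perf}
show that $N$ is $\ia$-perfect.

Assume (5). Using sums in place of products, Proposition \ref{prop:key}(2)
shows that $N\Lt-$ preserves derived completeness. The same then holds for each
$N/P_n$. Let $Z$ be one of these DG-modules, and write it as an increasing
union of finite semi-free DG-modules $Z_l$. As in the proof of Theorem
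\ref{thm:unb}(2), Lemma \ref{lem:sum} shows that $Z$ is sequentially
$\ia$-perfect.

We claim that for some $l$, the morphism $x^l\cdot(Z\to Z/Z_l)$ is
\emph{phantom}: it kills every morphism from a perfect DG-module. If not,
choose for each $l$ a morphism $h_l:Q_l\to Z$, with $Q_l$ perfect, such that
$x^lh_l$ does not factor through $Z_l$. The null sequence $(x^lh_l)$ factors
through one perfect DG-module, hence through one $Z_l$. This is a
contradiction.

Applying the claim twice gives morphisms
$N\xrightarrow{\phi}C\xrightarrow{\phi'}C'$ with perfect fibers, such that
$x^l\phi$ and $x^m\phi'$ are phantom. By the triangle
\[
\bigoplus_nP_n\to\bigoplus_nP_n\to N\to\bigoplus_nP_n[1],
\]
the first of these factors through $\bigoplus_nP_n[1]$. So
$x^{l+m}\phi'\phi=0$. Thus $x^{l+m}\cdot1_N$ factors through the fiber of
$\phi'\phi$, which is perfect.
\end{proof}

We close with an application, in which the criterion becomes geometric.

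\begin{cor}\label{cor:reg}
Suppose that $A$ has bounded cohomology. Then \eqref{Inj} holds on $\D(A)$ if
and only if $A$ is $\ia$-noetherian and $A_\ip$ is quasi-isomorphic to a
regular local ring for every prime $\ip\not\supseteq\ia$.
\end{cor}
\begin{proof}
We may assume that $A$ is $\ia$-noetherian. If the regularity condition holds,
then each $A[1/x]$ is quasi-isomorphic to a regular noetherian ring. Finitely
generated modules over such a ring are perfect. So Lemma \ref{lem:perf}(2) and
Theorem \ref{thm:unb} give \eqref{Inj}.

Conversely, suppose that every cyclic module $N$ is $\ia$-perfect. Then
$N[1/x]$ is a direct summand of a perfect DG-module over $A[1/x]$, so it is
perfect. It remains to show that $A[1/x]$ has cohomology only in degree $0$,
since regularity then follows from the Auslander--Buchsbaum--Serre theorem.
This is an instance of J\o rgensen's amplitude inequality \cite{Jo}, and we
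give a direct argument.

Suppose that the lowest nonzero cohomology of $A[1/x]$ is in degree $s<0$. Let
$\ip$ be an associated prime of that cohomology module, with residue field
$\kappa$. The complex of $\kappa$-vector spaces
$\RHom_{A_\ip}(\kappa,A_\ip)$ has $\kappa[-s]$ as a summand. Since $\kappa$ is
perfect,
\[
\RHom_{A_\ip}(\kappa,\kappa)\cong
\RHom_{A_\ip}(\kappa,A_\ip)\otimes^{\mathrm L}_{A_\ip}\kappa .
\]
The right side has nonzero cohomology in degree $s$, while the left side lies
in $\D^{\ge0}$. This is a contradiction.
\end{proof}

The primes of $(1+\ia)^{-1}\bar A$ are those with $\ia+\ip\ne\bar A$. So this
corollary and Theorem \ref{thm:unbnoeth} give Theorem \ref{thm:C}(4). In
particular, a noetherian DG-ring with bounded cohomology satisfies both
inequalities for all ideals and all DG-modules if and only if its localizations
at all non-maximal primes are regular.

\begin{rem}
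Boundedness of $\HH(A)$ is needed in both directions. Let $\bar A=k[[x]]$ and
$\ia=(x)$. For $A=\bar A[t]$ with $t$ in degree $-2$, all cyclic modules are
perfect. So both inequalities hold on $\D(A)$, although $A[1/x]$ has unbounded
cohomology.

Now let $V=\bigoplus_{n\ge1}(\bar A/x^n)[n]$ and $A=\bar A\ltimes V$. This
DG-ring is noetherian, and $A[1/x]$ is a field. Since $V$ is a summand of
$\bar A\Lt V$, the module $\bar A/x^n$ is a summand of
$\HH^{-n}(\bar A\Lt V)\cong\HH^{-n-1}(\bar A\Lt\bar A)$. If $\bar A$ were
$\ia$-perfect, one power of $x$ would kill these modules for all large $n$. So
both inequalities fail on $\D(A)$.
\end{rem}

\begin{rem}
The ring $R=\mathcal O_{\mathbb C_p}\langle t_1,\dots,t_n\rangle$ is not
noetherian. It is $p$-adically complete and pseudo-adhesive for $\ia=(p)$
\cite{FGK}, and $R[1/p]$ is regular. So \eqref{Inj}, \eqref{Fl},
\eqref{eq:injf} and \eqref{eq:flf} hold for every complex of $R$-modules.
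\end{rem}

\end{document}
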